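\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\len}{\operatorname{len}}

\numberwithin{equation}{section}

\begin{document}

\title[]{The size of a multiple blocking set in a plane of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To a smallest $t$-fold blocking set of $\PG(2,p)$, $p$ prime, we attach a vector bundle of rank two on the dual plane. A Chern class computation bounds the number of lines with more than $t$ points from above, and local contributions at the points of the set bound it from below. The main result is the inequality obtained by comparing the two. With it we determine all $t$ for which Ball's lower bound $(t+\frac12)(p+1)$ is attained. This proves Daskalov's conjecture on $(n,r)$-arcs for every prime. The inequality also shows that a double blocking set has at least $(18p+15)/7$ points for $p\geq 5$, and that a $t$-fold blocking set has more than $\bigl(t+\frac{2t}{3t+1}\bigr)p$ points for $2\leq t\leq p-1$.
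\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $p$ be an odd prime and let $\PG(2,p)$ be the projective plane over $\F_p$. A {\it $t$-fold blocking set} is a set of points that meets every line at least $t$ times. When $t=2$ it is called a {\it double blocking set}. Let $\tau_t(p)$ denote the smallest size of a $t$-fold blocking set. An {\it $(n,r)$-arc} is a set of $n$ points with at most $r$ on every line, and $m_r(2,p)$ is the largest $n$ for which one exists. Taking complements gives
$$m_{p+1-t}(2,p)=p^2+p+1-\tau_t(p).$$

Blokhuis proved in \cite{Bl1} that a $1$-fold blocking set containing no line has at least $3(p+1)/2$ points. Ball \cite{Ba} extended this to
\begin{equation}\label{ball}
\tau_t(p)\geq t(p+1)+\frac{p+1}{2}\qquad\Bigl(2\leq t\leq \frac{p-1}{2}\Bigr);
\end{equation}
see \cite{BB} for $t=2$. The external points of a conic attain (\ref{ball}) for $t=(p-1)/2$. Daskalov \cite{Da} showed for $p=17,19,23,29$ that it is attained for no smaller $t$. We refer to the same statement for all primes as Daskalov's conjecture. In terms of arcs it reads
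\begin{equation}\label{dask}
m_r(2,p)\leq (r-1)p+r-\frac{p+3}{2}\qquad\Bigl(\frac{p+3}{2}<r\leq p-1\Bigr).
\end{equation}
The case of double blocking sets is among the open problems in \cite{Bl2}. A triangle gives $\tau_2(p)\leq 3p$, and examples of size $3p-1$ were found by computer for $p=13,19,31,37,43$ (see \cite{BKW} and \cite{CH}). We know of no published lower bound for general $p$ that is better than (\ref{ball}). The purpose of this paper is to prove (\ref{dask}) and to give an explicit bound that goes well beyond it for small $t$.

Put $c=\tau_t(p)-tp$. The Main Theorem \ref{main} states that, for $2\leq t\leq p-1$, either $c\geq p$ or
$$(3t+1)c^2-(2tp+7t+1)c\geq t\bigl((t-2)p-3\bigr).$$
Together with a counting argument, this gives Daskalov's conjecture in Theorem \ref{daskalov}. For double blocking sets we obtain Corollary \ref{double}:
$$\tau_2(p)\geq \frac{18p+15}{7}\qquad (p\geq 5),$$
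with equality after rounding up for $p=5$ and $p=7$. For the other values of $t$ we obtain Corollary \ref{general}:
$$\tau_t(p)>\Bigl(t+\frac{2t}{3t+1}\Bigr)p.$$
We do not decide whether $\tau_2(p)/p$ tends to $3$. Example \ref{weighted} shows that the analogous statement is false for weighted sets containing no line.

We work in the dual plane, where a blocking set becomes an arrangement of lines. The first steps are classical. The expansion of the defining polynomial in Lemma \ref{form} goes back to Bruen \cite{Br} (see also \cite{BLSS} and \cite{BS}), and Lemma \ref{line} is a form of R\'edei's argument on lacunary polynomials \cite{Re}, as used in \cite{Bl1} and \cite{Ba}. The next step is to apply Serre's construction to the points that lie on more than $t$ lines. The resulting bundle produces syzygies of unexpectedly low degree, and the argument of du Plessis and Wall \cite{dPW} turns them into a global bound. We then compare this bound with a sum of local terms, a technique used for multiarrangements in \cite{ATW}.

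\section{Preliminaries}

Let $\K$ be an algebraic closure of $\F_p$ and let $\PP^2$ be the plane over $\K$ with coordinates $x=(x_0,x_1,x_2)$. We write $x^p=(x_0^p,x_1^p,x_2^p)$. Points and lines defined over $\F_p$ are called {\it rational}.

In Sections 1 to 3 we assume that $2\leq t\leq p-1$ and $\tau_t(p)<(t+1)p$. By duality there is a set $\A$ of $n=\tau_t(p)$ rational lines such that every rational point $P$ lies on $m(P)\geq t$ of them. Define $c$, $k$ and $e(P)$ by
$$n=tp+c=t(p+1)+k,\qquad e(P)=m(P)-t.$$
Thus $c=k+t\leq p-1$ and $0\leq e(P)\leq p-1$. Let $R$ be the set of rational points with $e(P)>0$, and let $N=|R|$. Since $\A$ is as small as possible, every line of $\A$ has a rational point outside $R$.

\begin{lemma}\label{count}
The sum of $e(P)$ over the rational points of a rational line $\ell$ is $p+k$ if $\ell\in\A$ and $k$ if $\ell\notin\A$. The sum over all rational points is $c(p+1)-t$. In particular $k\geq 0$ and $R\neq\emptyset$.
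\end{lemma}

\proof The corresponding sums of $m(P)$ are $n+p$, $n$ and $n(p+1)$. There is a rational line outside $\A$ because $n<p^2$. \qed

\medskip

Let $Q$ be the product of linear forms over $\F_p$ defining the lines of $\A$.

\begin{lemma}\label{form}
There is a polynomial $G(x,y)$, homogeneous of degree $c$ in $x$ and of degree $t$ in $y=(y_0,y_1,y_2)$, with the following properties.
\begin{enumerate}
\item $Q(x)=G(x,x^p)$.
\item $G(x,y+\lambda x)=G(x,y)$ for all $\lambda\in\K$.
\item A rational point $P$ lies in $R$ if and only if $G(P,y)$ is the zero polynomial.
\end{enumerate}
\end{lemma}

\proof Put $X_i=x_i^p-x_i$. Repeated division gives $Q=\sum_b h_bX^b$, where $h_b$ has degree less than $p$ in each variable and $\deg h_b+p|b|\leq n$. Choose $b$ with $h_b\neq 0$ and $|b|$ minimal, and choose $P\in\F_p^3$ with $h_b(P)\neq 0$. The $X_i$ are local coordinates at $P$, so $Q$ vanishes there to order exactly $|b|$. Hence $|b|\geq t$. Since $n<(t+1)p$, only terms with $|b|=t$ occur. Taking the part of degree $n$ gives (1), with $G=\sum_{|b|=t}g_b(x)y^b$ and $g_b$ the part of $h_b$ of degree $c$.

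For $P\in\F_p^3$ we have
\begin{equation}\label{taylor}
Q(P+\xi)=G(P+\xi,P+\xi^p)\equiv G(P+\xi,P)\pmod{(\xi)^p}.
\end{equation}
Thus $(\partial_x^\beta G)(P,P)=0$ for $|\beta|<t$. If $|\beta|=t-1$, then $(\partial_x^\beta G)(x,x)$ is a form of degree $c+1\leq p$ vanishing at all rational points, so it is zero. Euler's formula gives the same conclusion for all $|\beta|<t$, because $0<c-|\beta|<p$. Therefore $G\in(x-y)^t$, where $(x-y)$ is the ideal of the diagonal. So $G(x,x+y)$ has no terms of degree less than $t$ in $y$, which means that it equals $G(x,y)$. Now (2) follows by homogeneity in $y$.

Finally, (2) gives $G(P+\xi,P)=G(P+\xi,-\xi)$. By (\ref{taylor}), the part of $Q(P+\xi)$ of degree $t$ in $\xi$ is $(-1)^tG(P,\xi)$. This proves (3). \qed

\medskip

Properties (1) to (3) are preserved by linear changes of coordinates over $\F_p$.

\begin{definition}\label{base}
Let $W\subset\PP^2$ be the subscheme defined by the coefficients $g_b$ of $G$. For $P\in W$, let $a_P\geq 1$ be the smallest order of vanishing of a $g_b$ at $P$.
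\end{definition}

The rational points of $W$ are the points of $R$. A common irreducible factor of the $g_b$ would divide $Q$, and so would be a line of $\A$ with all its rational points in $R$. Hence $W$ is finite. We write $\len$ for the length of a finite scheme and $\len_P$ for its length at $P$.

For $\ell\in\A$ put $r(\ell)=|R\cap\ell|$. When we study one such line we take it to be $x_2=0$, and we write $[x,y]=x_0y_1-x_1y_0$. A bihomogeneous polynomial in $(x_0,x_1)$ and $(y_0,y_1)$ that lies in $(x-y)^j$ is divisible by $[x,y]^j$. Put
$$w=p+2-k.$$

\begin{lemma}\label{line}
Let $\ell\in\A$. For $x,y\in\ell$ we have $G(x,y)=0$ and
\begin{equation}\label{normal}
(\partial_{x_2}G)(x,y)=[x,y]^{t-1}\bigl(u_0(x)y_0+u_1(x)y_1\bigr),
\end{equation}
where $u_0,u_1$ are binary forms of degree $k$. If $\delta$ is the degree of their greatest common divisor, then
$$w+\delta\leq r(\ell)\leq k+1\qquad\text{and}\qquad \delta\geq\sum_{P\in R\cap\ell}(a_P-1).$$
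\end{lemma}

\proof On $\ell\times\ell$ the polynomial $G$ is $[x,y]^t$ times a form in $x$. Setting $y=x^p$ and using $Q|_\ell=0$ shows that this form is zero. Since $\partial_{x_2}G\in(x-y)^{t-1}$, we get (\ref{normal}). The coefficients of $\partial_{x_2}G$ vanish to order at least $a_P-1$ at $P\in R\cap\ell$. Hence so do $u_0$ and $u_1$, and this is the last inequality.

Differentiating Lemma \ref{form}(1) gives
$$(Q/x_2)|_\ell=[x,x^p]^{t-1}F,\qquad F=u_0x_0^p+u_1x_1^p.$$
The form $[x,x^p]$ has a simple zero at each rational point of $\ell$. So $F$ has a zero of order $e(P)$ at each $P\in R\cap\ell$ and no other zeros. The form $u_0x_0+u_1x_1$ agrees with $F$ on $\F_p^2$. It is non-zero because $\ell$ has a rational point outside $R$, and therefore $r(\ell)\leq k+1$.

Divide $F$ by $\gcd(u_0,u_1)$ to get $F_1=v_0x_0^p+v_1x_1^p$, where $v_0,v_1$ are coprime of degree $j=k-\delta$. If $j=0$, then $F_1$ is a $p$-th power, which contradicts $e(P)\leq p-1$. So $0<j<p$, and the Jacobian determinant $J$ of $v_0,v_1$ is a non-zero form of degree $2j-2$. Both $x_0^pJ$ and $x_1^pJ$ lie in the ideal generated by the partial derivatives of $F_1$. Thus a zero of $F_1$ of order $\mu$ is a zero of $J$ of order at least $\mu-1$. It follows that $F_1$ has at least $(p+j)-(2j-2)=w+\delta$ distinct zeros. \qed

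\medskip

Note that $w\leq k+1$ is the inequality $k\geq (p+1)/2$ of (\ref{ball}). The next lemma will let us deal with points where $W$ is not reduced.

\begin{lemma}\label{local}
For every $P\in R$,
$$\sum_{\ell\in\A,\ P\in\ell}\bigl(\len_P(W\cap\ell)-a_P\bigr)\leq\len_P(W)-1.$$
\end{lemma}

\proof Let $\mathfrak{a}$ be the ideal of $W$ in the local ring $\Oo_P$. Let $\ell_1,\dots,\ell_j$ be the lines in the sum for which $\lambda_i=\len_P(W\cap\ell_i)$ exceeds $a_P$. We may assume $j\geq 1$. These lines lie in the tangent cone of an element of $\mathfrak{a}$ of order $a_P$, so $j\leq a_P$. Put $\mathfrak{a}_i=(\mathfrak{a}:\ell_1\cdots\ell_{i-1})$. Every element of $\mathfrak{a}_i$ has order at least $\lambda_i-(i-1)$ on $\ell_i$. The exact sequences
$$0\to\Oo_P/\mathfrak{a}_{i+1}\to\Oo_P/\mathfrak{a}_i\to\Oo_P/(\mathfrak{a}_i+(\ell_i))\to 0$$
now give $\len_P(W)\geq\sum_{i=1}^j(\lambda_i-i+1)\geq 1+\sum_{i=1}^j(\lambda_i-a_P)$. \qed

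\medskip

We also need Serre's construction in the following form.

\begin{theorem}[\cite{GH}, {\cite[Theorem 5.1.1]{HL}}]\label{serre}
Let $Z\subset\PP^2$ be a finite set of points. Suppose that the evaluations at these points of the forms of degree $d$ satisfy a linear relation in which every coefficient is non-zero. Then there is an exact sequence
$$0\to\Oo\to\E_0\to\I_Z(d+3)\to 0$$
with $\E_0$ locally free.
\end{theorem}

This holds in every characteristic. Indeed, Serre duality identifies the group $\mathrm{Ext}^1(\I_Z(d+3),\Oo)$ with the space of such linear relations. An extension is locally free at $P\in Z$ exactly when the coefficient at $P$ is non-zero.

\section{Definition of the bundle $\E$}

In this section we construct a bundle from $R$ and use it to find syzygies among the coefficients of $G$. The value of a form of degree $p-1$ at a rational point does not depend on the choice of a representative in $\F_p^3$.

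\begin{lemma}\label{CB}
Every form $f$ of degree $p-1$ satisfies $\sum_{P\in R}e(P)f(P)=0$.
\end{lemma}

\proof A polynomial of degree less than $j(p-1)$ sums to zero over $\F_p^j$. So $f$ sums to zero over the rational points of any rational line, and over all rational points. The function $e$ is the sum of the indicator functions of the lines of $\A$, minus the constant $t$. \qed

\medskip

The coefficients $e(P)$ with $P\in R$ are non-zero modulo $p$. So Theorem \ref{serre} applies with $d=p-1$, and after a twist it gives the following.

\begin{definition}\label{bundle}
Put $v=p+2-c$. Let $\E$ be a vector bundle of rank two with an exact sequence
$$0\to\Oo(-v)\to\E\to\I_R(c)\to 0.$$
\end{definition}

We have $v\geq 3$, $w=v+t$ and $\det\E=\Oo(c-v)$. The map $H^0(\E(j))\to H^0(\I_R(c+j))$ is bijective for $j<v$. By Lemma \ref{form}(3), each $g_b$ therefore has a unique lift $\sigma_b\in H^0(\E)$. Put $\tilde G(y)=\sum_b\sigma_by^b$.

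\begin{lemma}\label{lift}
We have $\tilde G(y+\lambda x)=\tilde G(y)$ for all $\lambda\in\K$, and the sections $\sigma_b$ generate a subsheaf of rank two.
\end{lemma}

\proof The coefficients of $\sum_ix_i\partial_{y_i}\tilde G$ are sections of $\E(1)$. Their images in $\I_R(c+1)$ are zero by Lemma \ref{form}(2), so they are zero. Since $t<p$, the first assertion follows from Taylor's formula.

Suppose that the $\sigma_b$ lie in a subsheaf of rank one. Its saturation in $\E$ is a line bundle $\Oo(j)$. The composite $\Oo(j)\to\E\to\I_R(c)$ is given by a form $h$ that vanishes on $R$ and divides every $g_b$. Since $W$ is finite, $h$ is a non-zero constant. This contradicts $R\neq\emptyset$. \qed

\begin{definition}\label{omega}
The products $\sigma_b\wedge\sigma_{b'}$ are forms of degree $c-v$, not all zero. Let $\Gamma$ be their greatest common divisor and put
$$\gamma=\deg\Gamma,\qquad s=c-v-\gamma,\qquad \Omega(y,z)=\Gamma^{-1}\,\tilde G(y)\wedge\tilde G(z).$$
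\end{definition}

Thus $\Omega(y,z)$ is a polynomial in $x,y,z$ of degree $s$ in $x$, and its coefficients have no common factor. Because $\E$ has rank two,
\begin{equation}\label{cramer}
\Omega(y,z)\tilde G(z')+\Omega(z,z')\tilde G(y)+\Omega(z',y)\tilde G(z)=0.
\end{equation}
Projecting to $\I_R(c)$ gives the same identity with $G$ in place of $\tilde G$.

\section{Local to global inequality}

We first bound the length of $W$ from above. The argument is that of \cite{dPW}.

\begin{proposition}\label{global}
$\len(W)\leq c^2-cs+s^2$.
\end{proposition}

\proof Let $U\subset H^0(\E)$ be the span of the $\sigma_b$. For $\sigma,\sigma'\in U$ the quotient $\sigma\wedge\sigma'/\Gamma$ is a form of degree $s$. At all but finitely many points $x$, evaluation gives an alternating form of rank two on $U$. For such $x$, the triples in $U^3$ on which this form vanishes pairwise have codimension two. Hence for a general triple $(\sigma_1,\sigma_2,\sigma_3)$ the three forms
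$$\omega_1=\sigma_2\wedge\sigma_3/\Gamma,\qquad\omega_2=\sigma_3\wedge\sigma_1/\Gamma,\qquad\omega_3=\sigma_1\wedge\sigma_2/\Gamma$$
have finitely many common zeros. Since $W$ is finite, the images $f_1,f_2,f_3$ of a general triple in $H^0(\I_R(c))$ also define a finite scheme $W'$, and $W\subseteq W'$.

Let $\mathcal{S}$ be the kernel of the surjection $\Oo^3\to\I_{W'}(c)$ given by $f_1,f_2,f_3$. It is a bundle of rank two with $c_1(\mathcal{S})=-c$ and $c_2(\mathcal{S})=c^2-\len(W')$. As in (\ref{cramer}), we have $\sum\omega_if_i=0$. So $(\omega_1,\omega_2,\omega_3)$ is a section of $\mathcal{S}(s)$ with finitely many zeros, and
$$0\leq c_2(\mathcal{S}(s))=c^2-\len(W')-cs+s^2.$$
The proposition follows. \qed

\medskip

A common factor $\Gamma$ of positive degree may weaken this bound. The next proposition compensates for it on the lines of $\A$.

\begin{proposition}\label{restriction}
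We have $s\geq t$, and $\len(W\cap\ell)\geq w+\gamma$ for every $\ell\in\A$.
\end{proposition}

\proof First we show that $\tilde G(y)|_\ell\neq 0$ for some $y\in\ell$. Otherwise, for every $y\in\ell$, the section $\tilde G(y)$ is $x_2$ times a section of $\E(-1)$. Then the form $G(x,y)/x_2$ vanishes on $R$. Its restriction to $\ell$ is (\ref{normal}), so $u_0$ and $u_1$ both vanish on $R\cap\ell$. This gives $\delta\geq r(\ell)$, contrary to Lemma \ref{line}.

The coefficients of $\Omega$ have no common factor, so $\Omega(z,z')|_\ell\neq 0$ for some $z,z'$. By (\ref{cramer}) and the previous paragraph, the polynomial $\Omega(y,z)$ remains non-zero when $x$ and $y$ are restricted to $\ell$. By Lemma \ref{lift} it is unchanged when $y$ is replaced by $y-x$, so it lies in $(x-y)^t$. Hence for $x,y\in\ell$ we can write
$$\Omega(y,z)=[x,y]^t\,\Omega_\ell(x,z),$$
where $\Omega_\ell\neq 0$ has degree $s-t$ in $x$. In particular $s\geq t$.

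Since $G(x,y)=0$ for $x,y\in\ell$, the identity (\ref{cramer}) for $G$ becomes
$$\Omega_\ell(x,z)\,G(x,z')=\Omega_\ell(x,z')\,G(x,z)\qquad(x\in\ell).$$
So the coefficient vectors of $\Omega_\ell$ and of $G|_\ell$ are proportional. The greatest common divisor of the coefficients of $G|_\ell$ has degree $\len(W\cap\ell)$. Dividing by it leaves a primitive vector, of which the coefficient vector of $\Omega_\ell$ is a polynomial multiple. Therefore $c-\len(W\cap\ell)\leq s-t$. Finally $c-s+t=v+\gamma+t=w+\gamma$. \qed

\medskip

We can now compare the global bound with the contributions of the lines.

\begin{theorem}\label{main}
Let $p$ be an odd prime, let $2\leq t\leq p-1$, and put $c=\tau_t(p)-tp$. Then either $c\geq p$ or
\begin{equation}\label{maineq}
(3t+1)c^2-(2tp+7t+1)c\geq t\bigl((t-2)p-3\bigr).
\end{equation}
\end{theorem}

\proof Assume $c\leq p-1$. For $\ell\in\A$, Lemma \ref{line} and Proposition \ref{restriction} give
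$$r(\ell)\geq w+\sum_{P\in R\cap\ell}(a_P-1)\qquad\text{and}\qquad\sum_{P\in\ell}\len_P(W\cap\ell)\geq w+\gamma.$$
Adding these, we get
$$2r(\ell)\geq 2w+\gamma-\sum_{P\in R\cap\ell}\bigl(\len_P(W\cap\ell)-a_P\bigr)-\sum_{P\in\ell\setminus R}\len_P(W\cap\ell).$$
Now sum over $\ell\in\A$. By Lemma \ref{local}, a point $P\in R$ contributes at most $\len_P(W)-1$ to the subtracted terms. A point of $W$ outside $R$ is not rational, so it lies on at most one line of $\A$ and contributes at most $\len_P(W)$. Thus
$$2\sum_{\ell\in\A}r(\ell)\geq n(2w+\gamma)-\bigl(\len(W)-N\bigr).$$
On the other hand, Lemma \ref{count} gives
\begin{equation}\label{incidences}
\sum_{\ell\in\A}r(\ell)=\sum_{P\in R}m(P)=tN+c(p+1)-t.
\end{equation}
Put $\varphi(s)=c^2-cs+s^2$. By Proposition \ref{global} we have $N\leq\len(W)\leq\varphi(s)$, and so
\begin{equation}\label{combined}
2t\,\varphi(s)+2c(p+1)-2t\geq 2nw+n\gamma.
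\end{equation}

It remains to remove $\gamma$. From $2c-p-2=c-v\geq s\geq t\geq 2$ we get $2v\leq p$. Since $s=c-v-\gamma\geq 0$,
$$2t\bigl(\varphi(s)-\varphi(c-v)\bigr)=2t\gamma(v-s)\leq tp\gamma\leq n\gamma.$$
Hence (\ref{combined}) implies
$$t(c^2-cv+v^2)+c(p+1)-t\geq(tp+c)(v+t).$$
Substituting $v=p+2-c$ gives (\ref{maineq}). \qed

\section{Equality in Ball's bound}

In this section we prove Daskalov's conjecture. The Main Theorem excludes equality in (\ref{ball}) for $t$ below roughly $p/\sqrt{12}$, and a count around one point excludes the remaining values.

\begin{theorem}\label{daskalov}
If $p$ is a prime and $2\leq t\leq(p-3)/2$, then
$$\tau_t(p)\geq t(p+1)+\frac{p+3}{2}.$$
Thus (\ref{dask}) holds, and (\ref{ball}) is an equality if and only if $t=(p-1)/2$.
\end{theorem}

\proof Suppose that $k\leq(p+1)/2$. Then $c=k+t\leq p-1$, so the previous sections apply. Lemma \ref{line} forces
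$$p=2k-1\qquad\text{and}\qquad r(\ell)=k+1\quad\text{for all }\ell\in\A.$$
In particular $t\leq k-2$. With these values, (\ref{maineq}) becomes $(t-1)\bigl(3t^2-k(k-1)\bigr)\geq 0$. Hence
\begin{equation}\label{tlarge}
2t>k-1.
\end{equation}
Moreover, (\ref{incidences}) gives $N=2k^2+1-k(k-1)/t$.

Put $f(P)=e(P)-1$ for $P\in R$. By Lemma \ref{count}, the sum of $f$ over $R\cap\ell$ is $2k-2$ for every $\ell\in\A$, and
$$\sum_{P\in R}f(P)=(2k-1)t-1+\frac{k(k-1)}{t}.$$
Choose $P\in R$ with $f(P)\geq 1$, and write $f_0=f(P)$. Summing $f$ over the $t+1+f_0$ lines of $\A$ through $P$ gives
$$f_0+(t+1+f_0)(2k-2-f_0)\leq(2k-1)t-1+\frac{k(k-1)}{t}.$$
This simplifies to
\begin{equation}\label{pencil}
f_0(2k-2-t-f_0)\leq\frac{(k-t)(k-1-t)}{t}.
\end{equation}
If every rational line through $P$ were in $\A$, then (\ref{pencil}) would be an equality with $f_0=2k-1-t$. That is impossible, since the left side would be negative and the right side is positive. So some rational line through $P$ is not in $\A$, and Lemma \ref{count} gives $e(P)\leq k$. Thus $1\leq f_0\leq k-1$.

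The left side of (\ref{pencil}) is concave in $f_0$, so it suffices to show that (\ref{pencil}) fails at both ends of this range. At $f_0=k-1$ it says $k-1\leq(k-t)/t$, which is false for $t\geq 2$. At $f_0=1$ it says
$$t(4k-4-2t)\leq k(k-1).$$
But $4k-4-2t\geq 2k$ because $t\leq k-2$, so this contradicts (\ref{tlarge}). Therefore $k\geq(p+3)/2$.

Taking complements gives (\ref{dask}). For $t=(p-1)/2$, the $p(p+1)/2$ external points of a conic meet every line in $(p-1)/2$, $(p+1)/2$ or $p$ points, and so they attain (\ref{ball}). \qed

\section{Applications and Examples}

We begin with double blocking sets.

\begin{corollary}\label{double}
For every prime $p\geq 5$, a double blocking set of $\PG(2,p)$ has at least $(18p+15)/7$ points.
\end{corollary}

\proof If $c\geq p$, then $\tau_2(p)\geq 3p\geq(18p+15)/7$. Suppose that $c\leq p-1$. Lemma \ref{line} gives $c\geq(p+5)/2$, so $p\geq 7$. Then Theorem \ref{daskalov} gives $c\geq(p+7)/2\geq 7$. By (\ref{maineq}),
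$$7c\geq 4p+15-\frac{6}{c}>4p+14.$$
Thus $7c\geq 4p+15$, and $\tau_2(p)=2p+c\geq(18p+15)/7$. \qed

\begin{example}
The table compares (\ref{ball}) with Corollary \ref{double}. For $p=5$ and $p=7$ the new bound is the size of a triangle, so it recovers the exact values found in \cite{BB}.
$$\begin{array}{c|cccccccc}
p&5&7&23&29&31&37&43&101\\ \hline
5(p+1)/2&15&20&60&75&80&95&110&255\\
\lceil(18p+15)/7\rceil&15&21&62&77&82&98&113&262
\end{array}$$
\end{example}

\begin{corollary}\label{general}
For every odd prime $p$ and $2\leq t\leq p-1$,
$$\tau_t(p)>\Bigl(t+\frac{2t}{3t+1}\Bigr)p.$$
\end{corollary}

\proof This is clear if $c\geq p$. Otherwise Lemma \ref{line} gives $t+(p+1)/2\leq c\leq p-1$, so $p\geq 7$. For $t=2$ we use Corollary \ref{double}. For $t\geq 3$ the right side of (\ref{maineq}) is positive, and so $(3t+1)c>2tp$. \qed

\begin{remark}
If $t/p$ tends to a limit $\rho$ with $0<\rho<1/\sqrt{12}$, then Theorem \ref{main} gives $c/p\geq\frac13(1+\sqrt{1+3\rho})-o(1)$. This exceeds the value $\frac12+\rho$ given by (\ref{ball}).
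\end{remark}

Theorem \ref{daskalov} also rules out a family of codes that would meet the Griesmer bound.

\begin{corollary}
Let $p$ be a prime, let $(p+3)/2<r\leq p-1$, and put $n=(r-1)p+r-(p+1)/2$. There is no linear $[n,3,n-r]$ code over $\F_p$.
\end{corollary}

\proof Consider the columns of a generator matrix. Each line of $\PG(2,p)$ contains at most $r$ of them, where a zero column counts on every line. If a column is zero or two columns are proportional, then counting along the lines through a non-zero column gives $n\leq 2+(p+1)(r-2)$, which is false. So the columns form an $(n,r)$-arc, contrary to (\ref{dask}). \qed

\medskip

A {\it weighted} double blocking set is a multiset of points that meets every line at least twice. Decompositions of such multisets are studied in \cite{Spl}, where a quadratic form of rank two, similar to our $G$ for $t=2$, is also used. The last example shows that a proof of $\tau_2(p)\geq(3-o(1))p$ would have to use that the points are distinct, and not only that the set contains no line.

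\begin{example}\label{weighted}
We work in the dual plane. Let $\chi$ be the quadratic character of $\F_p$, and let $\alpha_1,\dots,\alpha_4$ be pairwise independent linear forms on the affine part $\F_p^2$. Take the following lines.
\begin{enumerate}
\item The lines $\alpha_i=a$ with $\chi(a)=1$, each with weight $1$.
\item The line at infinity and the four lines $\alpha_i=0$, each with weight $2$.
\item Every other line $\F_pu$ through the origin, with weight $\frac12|T(u)|$, where $T(u)=\sum_i\chi(\alpha_i(u))$.
\end{enumerate}
A point $\lambda u\neq 0$ on a line of type (3) lies on exactly $2+\frac12\chi(\lambda)T(u)$ lines of type (1), so it is covered at least twice. Every other rational point lies on a line of type (2). With $\chi_i=\chi(\alpha_i(u))$ we have
$$\tfrac12|T(u)|=\tfrac14\Bigl(3+\sum_{i<j}\chi_i\chi_j-\chi_1\chi_2\chi_3\chi_4\Bigr).$$
By Weil's bound, the lines of type (3) have total weight $3p/4+O(\sqrt p)$. So the whole multiset has size $11p/4+O(\sqrt p)$, and for large $p$ it contains no full pencil.

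Dually, this is a weighted double blocking set of size $11p/4+O(\sqrt p)$ that contains no line. It is not the sum of two weighted blocking sets, since by \cite{Bl1} each of them would have at least $3(p+1)/2$ points.
\end{example}

\end{document}
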